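\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ms}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline{b}}
\newcommand{\ob}{\overline{b}}

\begin{document}

\title[The propagation law of the interface]{The propagation law of the interface for degenerate parabolic equations with inhomogeneous density on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

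\begin{abstract}
We study the support of solutions of a doubly nonlinear degenerate parabolic equation with variable density on a noncompact Riemannian manifold. A single integral of the density gives the radius of the support, from above and from below, at all times. The interface blows up if and only if this integral converges, and it does so at the very instant when mass begins to be lost. When the integral diverges slowly and a Poincar\'e inequality holds, we find the exact constant in the propagation law. In that case the solution approaches the product of an N-wave and a power of the Green function. No symmetry of the manifold, the density or the data is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and general assumptions}\label{s:stat}
This paper deals with nonnegative solutions of
\begin{alignat}{2}
 \rho(x)u_t-\Delta_p u^q&=0\,,&\qquad&x\in M\,,\ t>0\,,\label{eq:pde}\\
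 u(x,0)&=u_0(x)\,,&&x\in M\,,\label{eq:init}
\end{alignat}
where $\Delta_pv=\Div(|\nabla v|^{p-2}\nabla v)$, in the degenerate range
\[
 p>1\,,\qquad \kappa:=q(p-1)>1\,.
\]
After multiplying time by a constant, \eqref{eq:pde} becomes $\rho u_t=\Div(u^{m-1}|\nabla u|^{p-2}\nabla u)$, with $\kappa=p+m-2$. The Riemannian manifold $M$ is complete, connected and noncompact, with measure $\mu$. We write $d(x)$ for the distance from a fixed point, $B_R=\{d<R\}$ and $V(R)=\mu(B_R)$. The density is measurable and positive, $\rho$ and $1/\rho$ are locally bounded, and $\di\nu=\rho\di\mu$.

If $\rho$ decays fast, an initially bounded support may become unbounded in finite time. This was found by Kamin and Kersner \cite{KK} for the porous medium equation, and by Tedeev \cite{T04,T07} for doubly degenerate equations. In $\R^N$, with $N>p$ and $\rho=(1+|x|)^{-\alpha}$, the threshold is
\[
 \alpha_*=N-\frac{N-p}{\kappa}\,.
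\]
See \cite{KRV} for the long time behavior with such densities when $p=2$, and \cite{GK,GHP} for low dimensions. For $\rho=1$ on manifolds, propagation rates and conservation of mass are studied in \cite{GS,S1,S2}.

Our starting point is the work of Andreucci and Tedeev \cite{AT19}, continued in \cite{AT21}. They take a manifold with suitable isoperimetric properties, and a radial, nonincreasing and doubling density. Their results can be read through the function
\[
 \psi(R)=R^p\rho(R)^{\kappa}V(R)^{\kappa-1}\,.
\]
If $u_0$ has mass $\ms$ and is supported in $B_{R_0}$, then $u(t)$ is supported in $B_R$ when $R\ge4R_0$ and $\psi(R)\ge\gamma t\ms^{\kappa-1}$ \cite[Theorem 1.4]{AT19}. Blow up of the interface is obtained under integral conditions which force $\psi$ to decay like a power \cite[Theorem 1.9]{AT19}. The densities between these two classes are not covered, and no lower bound for the radius of the support is given.

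Here we determine this radius. It is governed by the integral $\int^R\psi(r)^{1/\kappa}\di r/r$: the mass retained by all the inner annuli slows the interface down, while the bound of \cite{AT19} accounts for the last annulus only. That bound has the right order when the last annulus dominates. In the opposite situation the dynamics reduces to a first order conservation law, and we obtain exact asymptotics.

On the manifold we assume that, for some $C>1$, $\chi>1$ and all $R\ge1$,
\begin{gather}
 V(2R)\le CV(R)\,,\label{eq:doub}\\
 \Big(\frac1{V(R)}\int_{B_R}|f|^{p\chi}\di\mu\Big)^{1/\chi}
 \le\frac{CR^p}{V(R)}\int_{B_R}|\nabla f|^p\di\mu\,,\qquad f\in \Lip_c(B_R)\,,\label{eq:sob}\\
 \int_{B_R}|f|^p\di\mu\le CR^p\int_M|\nabla f|^p\di\mu\,,\qquad f\in\Lip_c(M)\,.\label{eq:hardy}
\end{gather}
Put $A_0=B_1$, $A_k=B_{2^k}\setminus B_{2^{k-1}}$ for $k\ge1$, and $V_k=V(2^k)$. For a fixed $\delta>0$ let
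\[
 \overline\rho_k=\Big(\frac1{V_k}\int_{A_k}\rho^{\frac{\kappa}{\kappa-1}}\di\mu\Big)^{\frac{\kappa-1}{\kappa}}\,,\qquad
 \underline\rho_k=\Big(\frac1{V_k}\int_{A_k}\rho^{-\delta}\di\mu\Big)^{-\frac1\delta}\,.
\]
On the density we assume only the reverse H\"older condition
\begin{equation}\label{eq:dens}
 \overline\rho_k\le C\underline\rho_j\,,\qquad |j-k|\le1\,.
\end{equation}

\begin{remark}
The standing hypotheses of \cite{AT19} imply \eqref{eq:doub}--\eqref{eq:dens}. Indeed \eqref{eq:doub} is one of them. The isoperimetric hypotheses give $|\partial U|\ge cR^{-1}V(R)^{1/N}\mu(U)^{1-1/N}$ for $U\subset B_R$, where $N=\dim M>p$, whence \eqref{eq:sob} with $\chi=N/(N-p)$. Inequality \eqref{eq:hardy} follows from the Hardy inequality \cite[Theorem 2.6]{AT19}. Finally \eqref{eq:dens} holds as soon as $\sup\rho\le C\inf\rho$ on each $A_k\cup A_{k+1}$.
\end{remark}

Assumptions \eqref{eq:doub}--\eqref{eq:dens} are in force unless we say otherwise. Positive constants $\gamma$, $\gamma_0$ depend only on $p,q,\chi,\delta,C$, and $X\asymp Y$ means $\gamma^{-1}Y\le X\le\gamma Y$. We set $a=1/(\kappa-1)$, so that $1+a=\kappa a$.

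\subsection{Solutions and their mass}
Let $0\le u_0\in L^1(\nu)$. As in \cite{AT19,AT21}, the solution of \eqref{eq:pde}--\eqref{eq:init} is the one obtained by approximation. It is the increasing limit of the solutions with data $u_0\wedge n=\min(u_0,n)$ and zero boundary values on smooth bounded domains exhausting $M$. Let $\D$ be the space of the functions $w$ for which there are $w_n\in\Lip_c(M)$ with $w_n\to w$ in $L^p_{\rm loc}$ and $\nabla w_n\to\nabla w$ in $L^p(M)$. We use the following standard properties, inherited from the Dirichlet problems (see \cite{AL,Otto}, and \cite{S1} for manifolds; the time independent weight does not affect the proofs).

\begin{enumerate}
\item[(S1)] Solutions form a strongly continuous semigroup of order preserving contractions on the nonnegative functions of $L^1(\nu)$. For $\lambda\ge0$ the solution with datum $\lambda u_0$ is $\lambda u(x,\lambda^{\kappa-1}t)$.
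\item[(S2)] If $u_0$ is bounded, so is $u$. Then $v=u^q$ satisfies $\nabla v\in L^p(M\times(0,\infty))$ and $v(t)\in\D$ for a.e.\ $t$, and \eqref{eq:pde} holds in distributions. If $0\le\zeta\in\Lip_c(M)$ and $\zeta u(t_0)=0$, the test function $v\zeta^p$ gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
 \int_{t_0}^{t_1}\!\!\int_M\zeta^p|\nabla v|^p\di\mu\di t\le p^p\int_{t_0}^{t_1}\!\!\int_Mv^p|\nabla\zeta|^p\di\mu\di t\,.
\end{equation}
\end{enumerate}

By (S1) the mass $\ms(t)=\int_Mu(t)\di\nu$ is nonincreasing; we write $\ms=\ms(0)$. Comparing the data $u_0$ and $\lambda u_0$ one gets the estimates of B\'enilan and Crandall \cite{BC}:
\begin{equation}\label{eq:BC}
 t^au(t)\le (t')^{a}u(t')\,,\qquad \|u(t')-u(t)\|_{L^1(\nu)}\le2a\ms\,\frac{t'-t}{t}\,,\qquad 0<t<t'\,.
\end{equation}

In the theorems of this Introduction $\ms>0$, and $u_0$ vanishes outside $B_{R_0}$ for some $R_0\ge1$. We define
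\[
 Z(t)=\inf\{R\ge R_0\mid u(t)=0\text{ a.e.\ outside }B_R\}\,,\qquad T_*=\sup\{t\ge0\mid Z(t)<\infty\}\,,
\]
with $\inf\emptyset=\infty$. The function $Z$ is nondecreasing by \eqref{eq:BC}. If $Z(t)<\infty$, testing with a cutoff function shows that $\ms(t)=\ms$.

\subsection{The speed of propagation}
Let $\bar d=\max(d,1)$ and
\[
 \Phi(R)=\int_{B_R}\Big(\frac{\bar d^{\,p}}{V(\bar d)}\Big)^{1/\kappa}\rho\di\mu\,,\qquad 1\le R\le\infty\,.
\]
In the setting of \cite{AT19}, $\Phi(R)\asymp\int_1^R\psi(r)^{1/\kappa}\di r/r$ for $R\ge2$.

\begin{theorem}\label{t:law}
Let $t>0$.
\begin{enumerate}
\item[(i)] If $4R_0\le R<\infty$ and $\Phi(R)-\Phi(R_0)\ge\gamma(t\ms^{\kappa-1})^{1/\kappa}$, then $Z(t)\le R$.
\item[(ii)] If $Z(t)\le R<\infty$, then $\Phi(R)\ge\gamma^{-1}(t\ms^{\kappa-1})^{1/\kappa}$.
\end{enumerate}
Consequently $T_*>0$, we have $T_*<\infty$ if and only if $\Phi(\infty)<\infty$, and
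\begin{equation}\label{eq:law}
 \Phi(Z(t))\asymp\Phi(R_0)+(t\ms^{\kappa-1})^{1/\kappa}\,,\qquad 0<t<T_*\,.
\end{equation}
\end{theorem}

Each half of the theorem has a version for arbitrary densities: see Theorem~\ref{t:upper} and Corollary~\ref{c:lower}.

\subsection{The critical case}
We call the density critical if
\begin{equation}\label{eq:crit}
 \Phi(\infty)=\infty\,,\qquad \lim_{R\to\infty}\frac{\Phi(2R)}{\Phi(R)}=1\,.
\end{equation}
In the setting of \cite{AT19} this includes all the cases where $T_*=\infty$ and $\psi$ is bounded. For the next result only, we also assume that all balls $B=B(x,r)$ of $M$ satisfy
\begin{equation}\label{eq:PI}
 \mu(B(x,2r))\le C\mu(B)\,,\qquad \int_B|f-f_B|^p\di\mu\le Cr^p\int_B|\nabla f|^p\di\mu\,,
\end{equation}
where $f\in W^{1,p}_{\rm loc}(M)$ and $f_B$ is its mean value on $B$. Fix a bounded nonnegative $G\in\D$ such that $-\Delta_pG$ is a probability measure supported in $\overline{B_1}$. One may take a multiple of the capacitary potential of $B_1$, which exists by \eqref{eq:hardy}. Thus $G$ is a Green function with smeared pole. Let
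\[
 \Gamma=G^{1/q}\,,\qquad \Xi(R)=\int_{B_R}\Gamma\di\nu\,.
\]
We shall see that $\Xi$ is comparable with $\Phi$. The N-wave of mass $\ms$ for the equation $f_t+(f^\kappa)_\xi=0$ is
\[
 \mathcal N(\xi,t)=\Big(\frac{\xi}{\kappa t}\Big)^{\frac1{\kappa-1}}\mathbf 1_{\{0<\xi<\xi_*(t)\}}\,,\qquad
 \xi_*(t)=\kappa\Big(\frac{\ms}{\kappa-1}\Big)^{\frac{\kappa-1}{\kappa}}t^{\frac1\kappa}\,.
\]

\begin{theorem}\label{t:crit}
Assume \eqref{eq:crit} and \eqref{eq:PI}. Then, as $t\to\infty$,
\begin{gather}
 \int_M\big|u(x,t)-\Gamma(x)\,\mathcal N\big(\Xi(d(x)),t\big)\big|\di\nu\to0\,,\label{eq:profile}\\
 \Xi(Z(t))/\xi_*(t)\to1\,.\label{eq:exact}
\end{gather}
\end{theorem}

The closest result known to us is due to Iagar and S\'anchez \cite{IS}. They prove convergence to an N-wave for radial solutions of $|x|^{-2}u_t=\Delta u^m$ in $\R^N$ which vanish at the origin. The Kelvin transform turns this equation into the one with density exactly $|x|^{-\alpha_*}$. Their proof is a change of variables into a one dimensional convection-diffusion equation, to which \cite{LS} applies; see also \cite{EVZ}. No such reduction is available here.

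\subsection{The supercritical case}
A bounded support implies conservation of mass. We prove the converse as well.

\begin{theorem}\label{t:ibu}
Assume $\Phi(\infty)<\infty$. Then
\begin{equation}\label{eq:Tstar}
 \gamma^{-1}\big(\Phi(\infty)-\Phi(R_0)\big)^\kappa\le T_*\ms^{\kappa-1}\le\gamma\,\Phi(\infty)^\kappa\,.
\end{equation}
We have $\ms(t)=\ms$ if and only if $t\le T_*$, and
\begin{equation}\label{eq:massdecay}
 \ms T_*^a\,t^{-a}\le\ms(t)\le\gamma\,\Phi(\infty)^{\kappa a}\,t^{-a}\,,\qquad t\ge T_*\,.
\end{equation}
\end{theorem}

\subsection{Examples}
Suppose that $M$ has nonnegative Ricci curvature, and that $V(R)/V(r)\ge c(R/r)^{p+\eps}$ for $R\ge r\ge1$, with $c,\eps>0$. Then \eqref{eq:doub}, \eqref{eq:sob} and \eqref{eq:PI} hold \cite{SC}. Summing the Poincar\'e inequality over the balls $B_{2^jR}$ gives \eqref{eq:hardy}.

In $\R^N$, $N>p$, let $\rho=(e+|x|)^{-\alpha}\log^{-\beta}(e+|x|)$. If $\alpha<\alpha_*$, \eqref{eq:law} shows that the bound of \cite{AT19} has the right order. Let $\alpha=\alpha_*$. Then the interface blows up if and only if $\beta>1$. Taking $G=\frac{p-1}{N-p}|S^{N-1}|^{-1/(p-1)}\bar d^{\,-(N-p)/(p-1)}$ in Theorem~\ref{t:crit} we find
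\[
 \frac{(\log Z(t))^{1-\beta}}{1-\beta}\sim
 \kappa\Big(\frac{N-p}{p-1}\Big)^{\frac1q}\Big(\frac{\ms}{(\kappa-1)|S^{N-1}|}\Big)^{\frac{\kappa-1}\kappa}t^{\frac1\kappa}\,,\qquad\beta<1\,.
\]
For $\beta=1$ the left hand side is replaced by $\log\log Z(t)$. In comparison, \cite{AT19} gives the larger bound $\log Z(t)=O(t^{1/(\kappa|\beta|)})$ if $\beta<0$, and does not decide whether $T_*$ is finite if $\beta\ge0$.

The criterion for blow up becomes false if either \eqref{eq:hardy} or \eqref{eq:dens} is dropped.

\begin{remark}
Let $M=\R^N$, $p>N$ and $\rho=(1+|x|)^{-\alpha}$, with $\alpha_*<\alpha<p$. Only \eqref{eq:hardy} fails, and $\Phi(\infty)<\infty$. Let $u_0$ be bounded. Mass is conserved, since $\nabla v\in L^p$ and the gradients of the standard cutoff functions tend to $0$ in $L^p$. As $\alpha>N$, we may use Theorem~\ref{t:upper} with $n=i+1$ and $E=\gamma\|u_0\|_\infty2^{i(N-\alpha)}$. Then $\ub_{i+1}^\kappa/E^{\kappa-1}$ is of order $2^{i(p-\alpha)}\to\infty$, so $T_*=\infty$. For $p=2$ compare \cite{GK,GHP}.
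\end{remark}

\begin{remark}
Let $M=\R^N$, $N>p=2$, $|x_j|=2^{j+2}$ and $h=(1-\sum_{j\ge1}2^{-j}|x-x_j|^{2-N})_+$. This function is subharmonic, positive in $B_1$, and zero near each $x_j$. Take $\rho=(1+|x|)^{-N}$ where $h>0$, and take $\rho$ so large near the $x_j$ that $\Phi(\infty)=\infty$. Let $u_0=\mathbf 1_{B_1}$. If $T_*$ were infinite, $\int u(t)h\di\nu$ would be positive and nondecreasing. But it is at most $\int u(t)(1+|x|)^{-N}\di x$, which is $O(t^{-1/\kappa})$ by the first estimate in \eqref{eq:lower}. Hence $T_*<\infty$.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{s:emb} contains embeddings, and estimates obtained by reading \eqref{eq:pde} at a fixed time as an elliptic equation with measure data. Theorems~\ref{t:law}, \ref{t:crit} and \ref{t:ibu} are proved in Sections~\ref{s:law}, \ref{s:crit} and \ref{s:ibu} respectively.

\section{Embeddings and auxiliary estimates}\label{s:emb}

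We use the notation $\A(X)=|X|^{p-2}X$ and
\[
 c_k=2^{-kp}V_k\,,\quad b_k=\nu(A_k)c_k^{-1/\kappa}\,,\quad
 \ob_k=\overline\rho_kV_kc_k^{-1/\kappa}\,,\quad \ub_k=\underline\rho_kV_kc_k^{-1/\kappa}\,.
\]
Let $P_k$ be the restriction of $\mu/V_k$ to $A_k$, and $\|f\|_{r,k}=(\int|f|^r\di P_k)^{1/r}$ for $r>0$.

\subsection{Dyadic annuli}

\begin{lemma}\label{l:geo}
We have $\mu(A_k)\asymp V_k$, and
\begin{equation}\label{eq:rev}
 c_i\le\gamma\,2^{-\gamma_0(k-i)}c_k\,,\qquad 0\le i\le k\,.
\end{equation}
Moreover $\ub_k\asymp\ob_k\asymp b_k\asymp b_{k+1}$, and the contribution of $A_k$ to $\Phi$ is comparable with $b_k$. In particular $\Phi(2R)\le\gamma\Phi(R)$.
\end{lemma}

\begin{proof}
For $k\ge1$, \eqref{eq:hardy} applied to a cutoff function of $B_{2^{k-1}}$ in $B_{2^k}$ gives $V_{k-1}\le\gamma\mu(A_k)$. Next let $g_j=c_j^{-1/(p-1)}$ and $S=\sum_{j=i+1}^ng_j$. Let $f$ be the function of $d$ which equals $S$ in $B_{2^i}$, decreases linearly by $g_j$ across $A_j$ for $i<j\le n$, and vanishes elsewhere. Then $\int|\nabla f|^p\di\mu\le2^pS$, so \eqref{eq:hardy} gives $S\le\gamma g_i$. Hence $\sum_{j\ge i}g_j\le\gamma g_i$ for all $i$. These tails therefore decay geometrically, and \eqref{eq:rev} follows.

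H\"older's inequality and $\mu(A_k)\asymp V_k$ give $\ub_k\le\gamma b_k\le\gamma\ob_k$. The other claims follow from \eqref{eq:dens} and \eqref{eq:doub}.
\end{proof}

\subsection{Embeddings for truncations}
In the rest of this section \eqref{eq:dens} is not used. Applying \eqref{eq:sob} in $B_{2^{k+1}}$ to $f$ times a cutoff function, and then \eqref{eq:hardy}, we get
\begin{equation}\label{eq:emb}
 \|f\|_{p\chi,k}^p+\|2^k\nabla f\|_{p,k}^p\le\frac{\gamma}{c_k}\int_M|\nabla f|^p\di\mu\,,\qquad f\in\D\,.
\end{equation}
Let $0\le w\in\D$ and $\lambda>0$. Suppose that some $f\in\D$ equals $w\wedge\lambda$ on $A_k$ and satisfies $\int_M|\nabla f|^p\di\mu\le\eps\lambda^pc_k$. Then \eqref{eq:emb} and Chebyshev's inequality, used separately on $\{w\ge\lambda\}$ and on $\{w<\lambda\}$, yield
\begin{equation}\label{eq:cheb}
 P_k\big(w+2^k|\nabla w|>2z\lambda\big)\le\gamma(\eps^\chi+\eps z^{-p})\,,\qquad z\ge1\,.
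\end{equation}
We define
\[
 \Theta_k(w)=c_k\big(w+2^k|\nabla w|\big)^{p-1}\,.
\]
The next lemma is a scale invariant form of the estimates for measure data in \cite{B6}.

\begin{lemma}\label{l:weak}
There is $s=s(p,\chi)>1$ with the following property. Let $0\le w\in\D$ and $H>0$. Suppose that for each $\lambda>0$ some $f\in\D$ equals $w\wedge\lambda$ on $A_k$ and satisfies $\int_M|\nabla f|^p\di\mu\le\lambda H$. Then $\|\Theta_k(w)\|_{s,k}\le\gamma H$.

In particular, if $\sigma=-\Delta_pw$ is a finite signed measure, then
\begin{equation}\label{eq:theta}
 \|\Theta_k(w)\|_{s,k}\le\gamma|\sigma|(M)\,,\qquad k\ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may take $H=c_k$. For $\lambda\ge1$ use \eqref{eq:cheb} with $\eps=\lambda^{1-p}$ and $z=\lambda^{\vartheta-1}$, where $\vartheta=1+(\chi-1)(p-1)/p<\chi$. This gives $P_k(w+2^k|\nabla w|>2\lambda^\vartheta)\le\gamma\lambda^{-\chi(p-1)}$, so any $s\in(1,\chi/\vartheta)$ will do.

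The function $w\wedge\lambda$ is a limit in $\D$ of functions of $\Lip_c(M)$ with values in $[0,\lambda]$. Testing with them gives $\int|\nabla(w\wedge\lambda)|^p\di\mu\le\lambda|\sigma|(M)$, whence \eqref{eq:theta}.
\end{proof}

The same approximation is understood whenever we test with a truncation.

\subsection{The equation at a fixed time}

\begin{lemma}\label{l:slice}
Let $u_0$ be bounded. For a.e.\ $t>0$ the distribution $\sigma_t=-\Delta_pv(t)$ is a finite signed measure, and
\begin{equation}\label{eq:sigma}
 \sigma_t\le\frac at\,u(t)\,\nu\,,\qquad|\sigma_t|(M)\le\frac{2a\ms(t)}t\,.
\end{equation}
For every Borel set $U$ the function $t\mapsto\int_Uu(t)\di\nu$ is locally absolutely continuous in $(0,\infty)$, and
\begin{equation}\label{eq:sigmaU}
 \frac{\di}{\di t}\int_Uu(t)\di\nu=-\sigma_t(U)\,,\qquad
 \int_{t/2}^t|\sigma_\tau|(U)\di\tau\le\gamma\int_Uu(t)\di\nu\,.
\end{equation}
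\end{lemma}

\begin{proof}
Put $\omega_t=at^{-1}u(t)\nu-\sigma_t$. For $0\le\zeta\in C^1_c(M)$ the function $t^a\int\zeta u(t)\di\nu$ is locally absolutely continuous, with derivative $t^a\langle\omega_t,\zeta\rangle$. It is nondecreasing by \eqref{eq:BC}. Using a countable dense family of $\zeta$, we see that $\omega_t$ is a nonnegative Radon measure for a.e.\ $t$, and that
\[
 \big((t')^au(t')-t^au(t)\big)\nu=\int_t^{t'}\tau^a\omega_\tau\di\tau
\]
as measures. Evaluating on $U$ gives the first statement in \eqref{eq:sigmaU}. Together with \eqref{eq:BC} and $|\sigma_\tau|\le a\tau^{-1}u(\tau)\nu+\omega_\tau$, it also gives the second. Since the mass does not increase, $\sigma_t(M)\ge0$. Thus $\omega_t(M)\le a\ms(t)/t$, which completes the proof of \eqref{eq:sigma}.
\end{proof}

\begin{corollary}\label{c:lower}
For any density, any $0\le u_0\in L^1(\nu)$, and all $t>0$, $k\ge0$,
\begin{equation}\label{eq:lower}
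 \|u(t)\|_{\kappa,k}^\kappa\le\gamma\frac{\ms(t)}{t\,c_k}\,,\qquad
 \int_{A_k}u(t)\di\nu\le\gamma\,\ob_k\Big(\frac{\ms(t)}t\Big)^{1/\kappa}\,.
\end{equation}
\end{corollary}

\begin{proof}
By monotone convergence we may take $u_0$ bounded. We have $c_ku^\kappa\le\Theta_k(v)$, and by H\"older's inequality
\begin{equation}\label{eq:holder}
 \int_{A_k}u\di\nu\le\overline\rho_kV_k\|u\|_{\kappa,k}\le\ob_k\|\Theta_k(v)\|_{1,k}^{1/\kappa}\,.
\end{equation}
Now \eqref{eq:theta} and \eqref{eq:sigma} give \eqref{eq:lower} for a.e.\ $t$. Continuity in $L^1(\nu)$ and Fatou's lemma extend it to all $t$.
\end{proof}

\section{The speed of propagation}\label{s:law}

The next two results use only \eqref{eq:doub} and \eqref{eq:sob}. The first bounds the mass which crosses a shell by the mass stored in it. It is an energy estimate on annuli of the kind used in \cite{AT19}.

\begin{lemma}\label{l:shell}
There is $L=L(p,q,\chi,\delta)\ge1$ with the following property. Let $u_0$ be bounded, $k\ge1$, and $U=B_{r'}\setminus B_r\subset A_k$, with $r'-r=\eta2^{k-1}>0$. Suppose that $u(t_0)=0$ on $U$, and that $\int_Uu(\tau)\di\nu\le E$ for $t_0\le\tau\le t_1$. Then for such $\tau$
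\begin{equation}\label{eq:shell}
 \int_{B_r}u(t_0)\di\nu-\int_{B_{r'}}u(\tau)\di\nu\le\gamma(t_1-t_0)\Big(\frac{E}{\eta^L\ub_k}\Big)^\kappa\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_0=\delta/(q(1+\delta))$; note that $p_0<1/q<p$. H\"older's inequality gives
\[
 \|v(\tau)\mathbf 1_U\|_{p_0,k}\le W:=\Big(\frac E{\underline\rho_kV_k}\Big)^q\,.
\]
Define $l>1$ by $1/p=(1-1/l)/(p\chi)+1/(lp_0)$. Let $\zeta$ be a cutoff function which vanishes outside $U$ and equals $1$ on the middle third $U'$ of $U$, with $|\nabla\zeta|\le3/(r'-r)$. Put
\[
 X=\int_{t_0}^{t_1}\|2^k\nabla(v\zeta^l)\|_{p,k}^p\di\tau<\infty\,.
\]
By \eqref{eq:cacc} for $\zeta^l$, H\"older's inequality and \eqref{eq:sob},
\begin{align*}
 X&\le\gamma\eta^{-p}\int_{t_0}^{t_1}\|v\zeta^{l-1}\|_{p,k}^p\di\tau
 \le\gamma\eta^{-p}W^{p/l}\int_{t_0}^{t_1}\|v\zeta^l\|_{p\chi,k}^{p(1-1/l)}\di\tau\\
 &\le\gamma\eta^{-p}X^{1-1/l}\big((t_1-t_0)W^p\big)^{1/l}\,.
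\end{align*}
Hence $X\le\gamma\eta^{-pl}(t_1-t_0)W^p$. Now test \eqref{eq:pde} with the function of $d$ which decreases linearly from $1$ to $0$ across $U'$ and is constant on either side. The left hand side of \eqref{eq:shell} is at most
\begin{align*}
 \frac3{r'-r}\int_{t_0}^{t_1}\!\!\int_{U'}|\nabla v|^{p-1}\di\mu\di\tau
 &\le\gamma\eta^{-1}c_kX^{1-1/p}(t_1-t_0)^{1/p}\\
 &\le\gamma\eta^{-1-l(p-1)}(t_1-t_0)c_kW^{p-1}\,.
\end{align*}
Since $c_kW^{p-1}=(E/\ub_k)^\kappa$ and $\eta\le1$, we may take $L=1+l(p-1)$.
\end{proof}

To add up the effects of many shells we must compare the masses they store at different times. This is done by \eqref{eq:BC}, on a geometric sequence of time intervals.

\begin{theorem}\label{t:upper}
Assume only \eqref{eq:doub} and \eqref{eq:sob}. Let $0\le i<n$, $t>0$, and let $0\le u_0\in L^1(\nu)$ vanish outside $B_{2^i}$. Let $E$ satisfy
\[
 \ms-\int_{B_{2^i}}u(\tau)\di\nu\le E\,,\qquad0\le\tau\le t\,;
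\]
the choice $E=\ms$ is always admissible. Then $u(t)$ vanishes outside $B_{2^n}$, provided
\begin{equation}\label{eq:upper}
 S:=\sum_{k=i+1}^n\ub_k\ge\gamma\,(tE^{\kappa-1})^{1/\kappa}\,.
\end{equation}
\end{theorem}

\begin{proof}
By the contraction property, the solutions with data $u_0\wedge j$ satisfy the hypothesis with the same $E$. So we may take $u_0$ bounded.

Let $r:[0,1]\to[2^i,2^n]$ be the increasing piecewise linear function which interpolates the values $r(S^{-1}\sum_{k=i+1}^j\ub_k)=2^j$, $i\le j\le n$. Define
\[
 D(\theta,\tau)=\ms-\int_{B_{r(\theta)}}u(\tau)\di\nu\,.
\]
This quantity is nonincreasing in $\theta$, does not exceed $E$, and bounds the mass of $u(\tau)$ outside $B_{r(\theta)}$. Put $\Lambda=2^{L\kappa}$.

Take $0\le t_0<t_1\le t$ and $0\le\theta<\theta'\le1$ with $D(\theta,t_0)=0$. Assume that
\begin{equation}\label{eq:alt}
 \text{either}\quad t_1=\Lambda t_0\,,\qquad\text{or}\quad r(\theta')\le2^{i+1}\,.
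\end{equation}
Write $\bar D(\cdot)=\sup_{t_0\le\tau\le t_1}D(\cdot,\tau)$. The annuli $A_k$ divide $B_{r(\theta')}\setminus B_{r(\theta)}$ into shells $U_k$ of width $\eta_k2^{k-1}$, and $\sum\eta_k\ub_k=S(\theta'-\theta)$. Let $E_k=\sup_{t_0\le\tau\le t_1}\int_{U_k}u(\tau)\di\nu$. Then
\[
 \sum_kE_k\le\Lambda^a\bar D(\theta)\,,\qquad\sum_k\eta_k^L\ub_k\ge S(\theta'-\theta)^L\,.
\]
In the first case of \eqref{eq:alt} the first inequality follows from $u(\tau)\le\Lambda^au(t_1)$; in the second case there is only one shell. The second inequality is Jensen's. Applying Lemma~\ref{l:shell} to the nonempty shell for which $E_k/(\eta_k^L\ub_k)$ is least, we obtain
\begin{equation}\label{eq:rec}
 \bar D(\theta')\le\gamma t_1\Big(\frac{\bar D(\theta)}{S(\theta'-\theta)^L}\Big)^\kappa\,.
\end{equation}
Inequality \eqref{eq:rec} also holds for consecutive terms of the sequence $\theta_j=\theta'-2^{-j}(\theta'-\theta)$. Since $\kappa>1$, the lemma on fast geometric convergence \cite[Ch.~II, Lemma 5.6]{LSU} gives $\bar D(\theta_j)\to0$, and so $D(\theta',t_1)=0$, as soon as
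\begin{equation}\label{eq:small}
 t_1E^{\kappa-1}\le\gamma_0S^\kappa(\theta'-\theta)^{L\kappa}\,.
\end{equation}

If $t_1=\Lambda^{-l}t$ and $\theta'-\theta\ge2^{-l-1}$ for an integer $l\ge0$, then \eqref{eq:small} follows from \eqref{eq:upper}, with $\gamma$ independent of $l$. Start with $l$ so large that $r(2^{-l})\le2^{i+1}$. The second case of \eqref{eq:alt}, with $t_0=\theta=0$, gives $D(2^{-l},\Lambda^{-l}t)=0$. The first case then allows us to lower $l$ by one at a time. We arrive at $D(1,t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}]
(i) Let $i$ be the least integer with $2^i\ge R_0$, and $n$ the largest with $2^n\le R$. Then $n>i$, and by Lemma~\ref{l:geo}
\[
 \Phi(R)-\Phi(R_0)\le\gamma\sum_{k=i}^{n+1}b_k\le\gamma\sum_{k=i+1}^n\ub_k\,.
\]
Apply Theorem~\ref{t:upper} with $E=\ms$.

(ii) Here $\ms(t)=\ms$. Summing \eqref{eq:lower} over the annuli which meet $B_R$, we get $\ms\le\gamma\Phi(R)(\ms/t)^{1/\kappa}$.

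The claims on $T_*$ and the lower bound in \eqref{eq:law} follow at once. If $Z(t)\le4R_0$, the upper bound follows from $\Phi(4R_0)\le\gamma\Phi(R_0)$. Otherwise the inequality in (i) fails for all $R\in[4R_0,Z(t))$, and we let $R\to Z(t)$.
\end{proof}

\section{The critical case}\label{s:crit}

In this section we assume \eqref{eq:crit} and \eqref{eq:PI}, and constants may also depend on $G$.

\begin{lemma}\label{l:G}
We have $c_kG^{p-1}\asymp1$ on $A_k$, and $\int_{A_k}G^{-1}|\nabla G|^p\di\mu\le\gamma$.
\end{lemma}

\begin{proof}
Under \eqref{eq:PI} two local estimates are available \cite[Ch.~8]{BB}. For small $r>0$, the $L^r$ mean of a nonnegative $p$-supersolution in $M$ over a ball is at most $\gamma$ times its infimum there. The supremum of a nonnegative $p$-harmonic function on a ball is at most $\gamma$ times its $L^r$ mean over the double ball.

The first estimate shows that $G$ is locally bounded away from zero, which settles the first claim for $k\le3$. Let $k\ge4$ and $\tilde A_k=A_{k-1}\cup A_k\cup A_{k+1}$. We use the second estimate on balls of radius $2^{k-4}$ centered in $\tilde A_k$, and the first on $B_{2^{k+2}}$. This gives $\sup_{\tilde A_k}G\le\gamma\inf_{A_k}G$. Then \eqref{eq:theta} yields $c_kG^{p-1}\le\gamma$ on $A_k$. Conversely, testing with a cutoff function of $B_{2^{k-1}}$ in $B_{2^k}$ and using the elliptic Caccioppoli inequality in $\tilde A_k$,
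\[
 1\le2^{1-k}\int_{A_k}|\nabla G|^{p-1}\di\mu\le\gamma c_k\sup_{\tilde A_k}G^{p-1}\,.
\]
The last claim follows from $\int|\nabla(G\wedge\lambda)|^p\di\mu\le\lambda$, with $\lambda=2\sup_{A_k}G$.
\end{proof}

Thus $\int_{A_k}\Gamma\di\nu\asymp b_k$, and $\Xi(R)\asymp\Phi(R)$ for $R\ge1$. The function $\Xi$ is an increasing homeomorphism of $[0,\infty)$, and by \eqref{eq:crit}
\begin{equation}\label{eq:slow}
 \lim_{R\to\infty}\frac{\Xi(2R)}{\Xi(R)}=1\,,\qquad\lim_{n\to\infty}\frac{\max_{k\le n}b_k}{\Xi(2^n)}=0\,.
\end{equation}

The next lemma takes the place of radial symmetry. It says that on most annuli a potential is close to the multiple of $G$ which has the same flux. For $F<0$ we write $F^{1/\kappa}=-|F|^{1/\kappa}$.

\begin{lemma}\label{l:rigid}
There is a function $\eps(R)$, tending to $0$ as $R\to\infty$, with the following property. Let $0\le w\in W^{1,p}(M)$ be bounded with compact support, let $\sigma=-\Delta_pw$ be a finite signed measure, and put $F(x)=\sigma(B_{d(x)})$. Then
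\[
 \int_{B_R}|w^{1/q}-F^{1/\kappa}\Gamma|\di\nu\le\eps(R)\,\Xi(R)\,|\sigma|(M)^{1/\kappa}\,,\qquad R\ge1\,.
\]
\end{lemma}

\begin{proof}
By homogeneity let $|\sigma|(M)=1$. Put $\phi=w/G$. By H\"older's inequality and Lemma~\ref{l:G}, the integral over $A_k$ is at most $\gamma b_k\mathcal E_k$, where
\[
 \mathcal E_k=\|\phi^{1/q}-F^{1/\kappa}\|_{\kappa,k}\,.
\]
Since $\phi^{p-1}\le\gamma\Theta_k(w)$ on $A_k$, \eqref{eq:theta} gives $\mathcal E_k\le\gamma$. In view of \eqref{eq:slow}, it is enough to show that for each $\eps>0$ the number of indices with $\mathcal E_k>\eps$ is bounded independently of $w$.

\emph{Step 1: the gradient of $\phi$ is small on most scales.} Let $\lambda>1$. Test the equation for $w$ with $\phi\wedge\lambda$, test the inequality $-\Delta_pG\ge0$ with $(\phi\wedge\lambda)^p/p$, and subtract. As $G\nabla\phi=\nabla w-\phi\nabla G$, we get
\begin{equation}\label{eq:entropy}
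 \int_{\{\phi<\lambda\}}G^{-1}\big(\A(\nabla w)-\A(\phi\nabla G)\big)\cdot(\nabla w-\phi\nabla G)\di\mu\le\lambda\,.
\end{equation}
This is an averaged form of the entropy inequalities of Kruzhkov \cite{Kr}, with multiples of $G$ in place of constants. By strict monotonicity of $\A$, homogeneity and compactness, for each $\eta>0$ there is $K_\eta$ such that
\[
 |X-Y|^p\le\eta|Y|^p+K_\eta(\A(X)-\A(Y))\cdot(X-Y)
\]
for all vectors $X$, $Y$. Hence \eqref{eq:entropy} and Lemma~\ref{l:G} give
\[
 \frac1{c_k}\int_{A_k}|\nabla(\phi\wedge\lambda)|^p\di\mu\le\gamma\eta\lambda^p+e_k\,,\qquad e_k\ge0\,,\quad\sum_ke_k\le\gamma K_\eta\lambda\,.
\]
By \eqref{eq:rev} an estimate of the same form holds with $B_{2^k}$ in place of $A_k$. In that estimate choose $\eta$ so that $\gamma\eta\lambda^p=1/(2\lambda)$. Then all indices $k\ge1$, except for a number bounded in terms of $\lambda$ but independently of $w$, satisfy
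\begin{equation}\label{eq:good}
 \frac1{c_k}\int_{B_{2^k}}|\nabla(\phi\wedge\lambda)|^p\di\mu\le\frac1\lambda\,,\qquad|\sigma|(A_k)\le\frac1\lambda\,.
\end{equation}

\emph{Step 2: identification of the flux.} It remains to prove that $\mathcal E_k\to0$ along any sequence of triples $(w,k,\lambda)$ satisfying \eqref{eq:good}, with $k\ge1$ and $\lambda\to\infty$. Let $\bar\phi$ be the mean of $\phi\wedge\lambda$ on $B_{2^k}$. By \eqref{eq:PI},
\[
 \|\phi\wedge\lambda-\bar\phi\|_{p,k}+\|2^k\nabla(\phi\wedge\lambda)\|_{p,k}\to0\,.
\]
Since $\|\phi^{p-1}\|_{s,k}\le\gamma$ and $P_k(A_k)\ge\gamma^{-1}$, the numbers $\bar\phi$ are bounded, and $P_k(\phi\ge\lambda)\to0$. So $\phi-\bar\phi$ and $2^k\nabla\phi$ tend to zero in $P_k$-measure. Put
\[
 X=2^kc_k^{1/(p-1)}\nabla w\,,\qquad Y=2^kc_k^{1/(p-1)}\nabla G\,.
\]
We have $\||X|^{p-1}\|_{s,k}\le\gamma$ by \eqref{eq:theta}, and $\|Y\|_{p,k}\le\gamma$ by Lemma~\ref{l:G}. It follows that
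\[
 X-\bar\phi Y=c_k^{1/(p-1)}G\,2^k\nabla\phi+(\phi-\bar\phi)Y\to0
\]
in $P_k$-measure. The functions $|X|^{p-1}$, $|Y|^{p-1}$ and $\phi^{\kappa/q}=\phi^{p-1}$ are uniformly integrable. Therefore
\begin{equation}\label{eq:vitali}
 \|\A(X)-\A(\bar\phi Y)\|_{1,k}\to0\,,\qquad\|\phi^{1/q}-\bar\phi^{1/q}\|_{\kappa,k}\to0\,.
\end{equation}
Let $\zeta$ be the piecewise linear cutoff function of $B_{2^{k-1}}$ in $B_{2^k}$. Since $\int\A(\nabla G)\cdot\nabla\zeta\di\mu=1$,
\[
 \Big|\int\zeta\di\sigma-\bar\phi^{p-1}\Big|
 =\Big|\int\big(\A(\nabla w)-\A(\bar\phi\nabla G)\big)\cdot\nabla\zeta\di\mu\Big|
 \le2\|\A(X)-\A(\bar\phi Y)\|_{1,k}\,.
\]
On $A_k$ we also have $|F-\int\zeta\di\sigma|\le|\sigma|(A_k)\to0$. So $F-\bar\phi^{p-1}\to0$ uniformly on $A_k$, and \eqref{eq:vitali} gives $\mathcal E_k\to0$.
\end{proof}

Uniqueness of the N-wave among nonnegative entropy solutions is due to Liu and Pierre \cite{LP}. We give a direct proof of the version we need.

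\begin{lemma}\label{l:N}
Let $0\le f\in C((0,\infty);L^1(\R))$ solve $f_t+(f^\kappa)_\xi=0$ in distributions. Suppose that, for some $K$ and all $t>0$, the function $f(\cdot,t)$ has integral $\ms$, vanishes outside $[0,Kt^{1/\kappa}]$, and satisfies $f^\kappa\le K/t$ and $(f^\kappa)_\xi\le af/t$ in $\R$. Then $f=\mathcal N$.
\end{lemma}

\begin{proof}
The function $f^\kappa(\cdot,t)$ has bounded variation. Applying the chain rule to $(f^\kappa+\eps)^{1-1/\kappa}$ and letting $\eps\to0$, we get $(f^{\kappa-1})_\xi\le1/(\kappa t)$. Put
\[
 h(y,t)=t^{1/\kappa}f(t^{1/\kappa}y,t)\,,\qquad g=y-\kappa h^{\kappa-1}\,.
\]
Then $h$ is bounded, is supported in $0\le y\le K$, and has integral $\ms$. The function $g$ is nondecreasing in $y$, hence nonnegative for $y>0$. By the equation, the moment $I(t)=\int yh\di y$ satisfies
\[
 \kappa tI'(t)=-\int hg\di y\le0\,.
\]
As $I$ is bounded, $\int hg\di y\to0$ along some sequence $t_j\to0$. By Helly's theorem we may assume that $g(\cdot,t_j)$ and $h(\cdot,t_j)$ converge a.e.\ to $g_0$ and $h_0$. We have $h_0g_0=0$, with $g_0$ nonnegative and nondecreasing for $y>0$. Hence $h_0=(y/\kappa)^a\mathbf 1_{(0,y_*)}$, and the value of the mass forces $y_*=\xi_*(1)$.

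For every $t$ we have $0\le h\le(y/\kappa)^a$ for $y>0$, so that $(y-y_*)(h-h_0)\ge0$. The integral of this function is $I(t)-I(0+)\le0$. Thus $h=h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
The $L^1$ distance of two N-waves is the difference of their masses. By contraction, it is then enough to prove \eqref{eq:profile} for bounded $u_0$. We write $K$ for constants which may depend on $u_0$ and $\rho$.

For $\ell\ge1$ let $\xi_\ell(x)=\Xi(d(x))/\ell$. The image of the measure $\ell^{-1}\Gamma\nu$ under $\xi_\ell$ is Lebesgue measure on $(0,\infty)$. Hence
\[
 \mathcal I_\ell g=\ell^{-1}\Gamma\,(g\circ\xi_\ell)
\]
is an isometry of $L^1(0,\infty)$ into $L^1(\nu)$. Taking the density of the image measure under $\xi_\ell$ is a contraction in the opposite direction, and is a left inverse of $\mathcal I_\ell$. Let $f_\ell(\cdot,t)$ be the density of the image of $u(\ell^\kappa t)\nu$, and let
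\[
 F_\ell(\xi,t)=\ell^\kappa\,\sigma_{\ell^\kappa t}(\{\xi_\ell<\xi\})\,.
\]
By Theorem~\ref{t:law} we have $T_*=\infty$, mass is conserved, and both functions vanish unless $0\le\xi\le K(t^{1/\kappa}+\ell^{-1})$. Lemma~\ref{l:slice} gives
\begin{equation}\label{eq:scaled}
 \partial_tf_\ell+\partial_\xi F_\ell=0\,,\qquad\partial_\xi F_\ell\le af_\ell/t\qquad\text{in }\R\times(0,\infty)\,,
\end{equation}
and bounds the total variation of $F_\ell(\cdot,t)$ by $2a\ms/t$.

Apply Lemma~\ref{l:rigid} to $w=v(\ell^\kappa t)$, with $R$ given by $\Xi(R)=K\ell(t^{1/\kappa}+1)$. We find that $\|u(\ell^\kappa t)-\mathcal I_\ell F_\ell^{1/\kappa}(t)\|_{L^1(\nu)}\to0$ as $\ell\to\infty$, uniformly for a.e.\ $t$ in compact subsets of $(0,\infty)$. Consequently, in the same sense,
\begin{equation}\label{eq:close}
 \|f_\ell(t)-F_\ell^{1/\kappa}(t)\|_{L^1(\R)}\to0\,,\qquad\|u(\ell^\kappa t)-\mathcal I_\ell f_\ell(t)\|_{L^1(\nu)}\to0\,.
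\end{equation}
By continuity in time the second limit holds for every $t>0$.

For a.e.\ $t$ in a compact interval, the functions $F_\ell^{1/\kappa}(t)$ lie in a fixed compact subset of $L^1(\R)$, by Helly's theorem. By \eqref{eq:BC} the maps $t\mapsto f_\ell(t)\in L^1(\R)$ are locally Lipschitz, uniformly in $\ell$. So every sequence $\ell\to\infty$ has a subsequence along which $f_\ell\to f$ in $L^1(\R)$, locally uniformly in $t$. By \eqref{eq:close} and the bound on $F_\ell$, we also have $F_\ell\to f^\kappa$ in $L^1_{\rm loc}$. Passing to the limit in \eqref{eq:scaled}, we see that $f$ satisfies the hypotheses of Lemma~\ref{l:N}. Thus the whole family converges to $\mathcal N$. Since $\ell^{-1}\mathcal N(\xi/\ell,1)=\mathcal N(\xi,\ell^\kappa)$, the second limit in \eqref{eq:close} at $t=1$ proves \eqref{eq:profile}.

We turn to \eqref{eq:exact}, for general $u_0$. For $\theta<1$ the N-wave has mass $\ms(1-\theta^{\kappa a})$ in $\{\xi>\theta\xi_*(t)\}$. So \eqref{eq:profile} gives $\liminf\Xi(Z(t))/\xi_*(t)\ge1$.

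For large $t$ let $i=i(t)$ be the least integer with $\Xi(2^i)\ge\xi_*(t)$. By \eqref{eq:slow}, $\Xi(2^i)\sim\xi_*(t)$. We claim that
\[
 E(t):=\sup_{0\le\tau\le t}\int_{M\setminus B_{2^i}}u(\tau)\di\nu\to0\,.
\]
Indeed, for $\tau$ in a fixed bounded interval the integral vanishes when $t$ is large. For the other $\tau\le t$ it is bounded by the integral in \eqref{eq:profile} at time $\tau$, which is small when $\tau$ is large.

Let $n>i$ be the least integer for which \eqref{eq:upper} holds with $E=E(t)$. Theorem~\ref{t:upper} gives $Z(t)\le2^n$. By minimality of $n$,
\[
 \Xi(2^{n-1})\le\Xi(2^i)+\gamma\big(tE(t)^{\kappa-1}\big)^{1/\kappa}=(1+o(1))\,\xi_*(t)\,.
\]
Since $\Xi(2^n)\sim\Xi(2^{n-1})$, the proof is complete.
\end{proof}

\section{Interface blow up}\label{s:ibu}

We return to the assumptions of Subsection~\ref{s:stat}. When there is no flux at infinity, estimate \eqref{eq:theta} can be localized up to a small error.

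\begin{lemma}\label{l:noflux}
For each $\eps>0$ there are an integer $J\ge2$ and a constant $K_\eps$ with the following property. Let $0\le w\in\D$, and let $\sigma=-\Delta_pw$ be a finite signed measure with $\sigma(M)=0$. Then $y_k=\sup_{j\ge k}\|\Theta_j(w)\|_{1,j}$ satisfies
\begin{equation}\label{eq:noflux}
 y_k\le K_\eps|\sigma|(M\setminus B_{2^{k-J}})+\eps y_{k-1}\,,\qquad k\ge J\,.
\end{equation}
\end{lemma}

\begin{proof}
The $y_k$ are finite by \eqref{eq:theta}. The right hand side of \eqref{eq:noflux} is nonincreasing in $k$, so it is enough to estimate $\|\Theta_k(w)\|_{1,k}$. Put $i=k-J$ and take any $\eta>|\sigma|(M\setminus B_{2^i})$.

First let $\zeta$ be a cutoff function of $A_k$ in $A_{k-1}\cup A_k\cup A_{k+1}$. Testing with $\zeta^p(w\wedge\lambda)$ and using $(w\wedge\lambda)^p\le\lambda w^{p-1}$, we find
\[
 \int|\nabla(\zeta(w\wedge\lambda))|^p\di\mu\le\gamma\lambda\Big(\eta+\int\big(|\nabla w|^{p-1}|\nabla\zeta|+w^{p-1}|\nabla\zeta|^p\big)\di\mu\Big)\,.
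\]
The last integral is at most $\gamma y_{k-1}$. By Lemma~\ref{l:weak},
\begin{equation}\label{eq:higher}
 \|\Theta_k(w)\|_{s,k}\le\gamma(\eta+y_{k-1})\,.
\end{equation}

Next let $1-\zeta$ be a cutoff function of $B_{2^i}$ in $B_{2^{i+1}}$. Test with $\lambda-\zeta^p(\lambda-w\wedge\lambda)$, which belongs to $\D$. Since $\sigma(M)=0$, the measure contributes at most $\lambda\eta$. Thus
\[
 \int\zeta^p|\nabla(w\wedge\lambda)|^p\di\mu\le\lambda\eta+p\lambda\int\zeta^{p-1}|\nabla(w\wedge\lambda)|^{p-1}|\nabla\zeta|\di\mu\,.
\]
Young's inequality gives $\int|\nabla(\zeta(w\wedge\lambda))|^p\di\mu\le\gamma(\lambda\eta+\lambda^pc_i)$. Put $\theta=c_i/c_k$. By \eqref{eq:doub} and \eqref{eq:rev} we have $\gamma^{-J}\le\theta\le\gamma2^{-\gamma_0J}$, so $\theta\le1$ for large $J$. Choosing $\lambda^{p-1}=\eta/c_i$ and $z=1$ in \eqref{eq:cheb}, we obtain
\[
 P_k\big(\Theta_k(w)>2^{p-1}\eta/\theta\big)\le\gamma\theta\,.
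\]
By H\"older's inequality and \eqref{eq:higher},
\[
 \|\Theta_k(w)\|_{1,k}\le2^{p-1}\eta/\theta+\gamma\theta^{1-1/s}(\eta+y_{k-1})\,.
\]
It remains to take $J$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ibu}]
Estimate \eqref{eq:Tstar} follows from Theorem~\ref{t:law}. Mass is conserved for $t<T_*$, and by continuity for $t=T_*$. The lower bound in \eqref{eq:massdecay} then follows from \eqref{eq:BC}. The upper bound follows by summing \eqref{eq:lower} over all $k$.

Suppose now that $\ms(T)=\ms$ for some $T>T_*$. We may take $T<2T_*$. Put
\[
 m_k(t)=\int_{M\setminus B_{2^k}}u(t)\di\nu\,,\qquad S_k=\sum_{j>k}b_j\,.
\]
By Lemma~\ref{l:geo}, $S_{k-1}\le\gamma S_k$. We claim that
\begin{equation}\label{eq:tail}
 m_k(t)\le K(T-t)^{-a}S_k^{\kappa a}\,,\qquad k\ge0\,,\quad T/2<t<T\,.
\end{equation}
Here and below $K$ may depend on $M$, $\rho$, $T$ and an upper bound for $\ms$, but not on $k$, $t$ or $\sup u_0$. By contraction, the solutions with data $u_0\wedge j$ also conserve their mass up to time $T$. So in proving \eqref{eq:tail} we may take $u_0$ bounded.

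By \eqref{eq:sigmaU}, $\sigma_t(M)=0$ for a.e.\ $t<T$. Let $y_k(t)$ be the quantity of Lemma~\ref{l:noflux} for $w=v(t)$, and let
\[
 Y_k(t)=\int_{T/2}^ty_k(\tau)\di\tau\,,\qquad Q_k=S_k^{-\kappa a}\sup_{T/2<t<T}(T-t)^aY_k(t)\,.
\]
By \eqref{eq:theta} and \eqref{eq:sigma}, $Q_k\le\gamma\ms T^aS_k^{-\kappa a}$. By \eqref{eq:holder}, $m_k(\tau)^\kappa\le\gamma S_k^\kappa y_k(\tau)$. We integrate this over $t<\tau<(t+T)/2$, where $m_k(\tau)\ge2^{-a}m_k(t)$ by \eqref{eq:BC}. Recalling that $1+a=\kappa a$, we get
\begin{equation}\label{eq:mQ}
 m_k(t)\le\gamma(T-t)^{-a}S_k^{\kappa a}Q_k^{1/\kappa}\,.
\end{equation}
On the other hand, \eqref{eq:noflux} and \eqref{eq:sigmaU} give
\[
 Y_k(t)\le\gamma K_\eps m_{k-J}(t)+\eps Y_{k-1}(t)\,.
\]
We insert \eqref{eq:mQ}, use $S_{k-1}\le\gamma S_k$, and fix $\eps$ small. The result is
\[
 Q_k\le\gamma Q_{k-J}^{1/\kappa}+\tfrac12Q_{k-1}\,,\qquad k\ge J\,.
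\]
By induction $Q_k\le\max\{Q_0,\dots,Q_{J-1},(2\gamma)^{\kappa a}\}$ for all $k$. Now \eqref{eq:mQ} proves \eqref{eq:tail}.

Finally take $T/2<t_0<T_*<t_1<(T_*+T)/2$, and $i$ with $2^i\ge Z(t_0)$. We apply Theorem~\ref{t:upper} to the solution with datum $u(t_0)$, at time $t_1-t_0$. By conservation of mass and \eqref{eq:tail}, we may choose $E=K'S_i^{\kappa a}$, where $K'=K\,2^a(T-T_*)^{-a}$. The right hand side of \eqref{eq:upper} is then
\[
 K''(t_1-t_0)^{1/\kappa}S_i\,,
\]
with $K''$ independent of $t_0$, $t_1$ and $i$. If $t_1-t_0$ is small, this is less than $\sum_{k>i}\ub_k$, and \eqref{eq:upper} holds for some finite $n$. Hence $Z(t_1)<\infty$, which contradicts $t_1>T_*$.
\end{proof}

\end{document}
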